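\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\gain}{\Gamma_{\mathrm{gain}}}
\newcommand{\loss}{\Gamma_{\mathrm{loss}}}
\newcommand{\jv}{\langle v\rangle}

\begin{document}

\title[A short proof for VPB with large amplitude]{A short proof of global
well-posedness for Vlasov-Poisson-Boltzmann equations with nearly neutral data
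of large amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two species Vlasov-Poisson-Boltzmann equations govern a dilute gas of ions
and electrons which collide and move in their own electric field. Jiang, Wang
and Xiong proved that on the torus these equations have a unique global mild
solution, converging exponentially in a weighted $W^{1,\infty}_{x,v}$ norm, when
the initial data are nearly neutral and small in relative entropy and in
$L^1_xL^\infty_v$. The amplitude of the data may be large. We give a short proof
of their theorem. It rests on one linear decay estimate, which allows the source
to lose a power of the velocity and is applied in turn to the solution, to its
spatial derivatives and to its velocity derivatives. The resulting bounds are
linear in the amplitude and, for fixed amplitude, in the initial gradient.
\end{abstract}

\maketitle
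\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The Vlasov-Poisson-Boltzmann equations}
Let $F_+(t,x,v)$ and $F_-(t,x,v)$ be the densities of ions and electrons at time
$t\ge0$, position $x\in\T^3=\R^3/\mathbb Z^3$ and velocity $v\in\R^3$. With all
physical constants equal to one, the Vlasov-Poisson-Boltzmann (VPB) equations are
\begin{equation}\label{VPB}
\left\{
\begin{aligned}
&\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm E\cdot\nabla_vF_\pm=Q(F_\pm,F_++F_-),\\
&E=-\nabla_x\phi,\qquad -\Delta_x\phi=\int_{\R^3}(F_+-F_-)\dd v,
\qquad\int_{\T^3}\phi\dd x=0,\\
&F_\pm(0,x,v)=F_{\pm,0}(x,v).
\end{aligned}\right.
\end{equation}
Collisions are described by
\[
Q(G_1,G_2)(v)=\int_{\R^3}\int_{\mathbb S^2}
B\,\{G_1(v')G_2(u')-G_1(v)G_2(u)\}\dd\omega\dd u,
\]
where $v'=v+((u-v)\cdot\omega)\omega$ and $u'=u+v-v'$. The kernel is that of a
hard potential with angular cutoff:
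\[
B=|v-u|^\gamma b(\theta),\qquad 0\le\gamma\le1,\qquad
0\le b(\theta)\le C|\cos\theta|,\qquad
\cos\theta=\frac{(v-u)\cdot\omega}{|v-u|},
\]
and $b$ is positive on a set of positive measure.

\subsection{A brief history of VPB}
For the Boltzmann equation, DiPerna-Lions \cite{DL} constructed renormalized
solutions for large data, and Ukai \cite{Ukai} constructed unique global
solutions near a Maxwellian. Guo \cite{Guo10} developed a perturbation theory
for bounded solutions, in which $L^\infty$ decay is deduced from $L^2$ decay.
Duan-Huang-Wang-Yang \cite{DHWY} allowed large amplitudes by showing that
velocity averages become small when the relative entropy and the
$L^1_xL^\infty_v$ norm of the data are small. Related large amplitude results
cover bounded domains \cite{DW}, external potentials \cite{KL} and mixtures
\cite{KLS}.

For the Vlasov-Poisson equations, Bardos-Degond \cite{BD} obtained global small
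solutions by comparing the characteristics with straight lines. Large data were
treated by Pfaffelmoser \cite{Pf} and Lions-Perthame \cite{LP}.

For VPB, renormalized solutions are due to Lions \cite{Lions}, and classical
solutions near a Maxwellian to Guo \cite{Guo02,Guo03}. Duan-Strain \cite{DS}
studied decay rates, and Duan-Yang-Zhao \cite{DYZ} treated hard potentials by
means of a weight depending on time and velocity. The $L^2$--$L^\infty$ method
was applied to VPB by Guo-Jang \cite{GJ} and Cao-Kim-Lee \cite{CKL}.
Jiang-Wang-Xiong \cite{JWX} then proved global well-posedness of \eqref{VPB} for
nearly neutral data of large amplitude. We know of no other proof of their
theorem, and the purpose of this paper is to give a simpler one.

\subsection{Notations}
\begin{itemize}
\item For a pair $g=(g_+,g_-)$ we put $|g|=|g_+|+|g_-|$ and $qg=(g_+,-g_-)$.
The inner products of $L^2_v$ and $L^2_x$ are $\langle\cdot,\cdot\rangle$ and
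$(\cdot,\cdot)$, and $\jv=(1+|v|^2)^{1/2}$.
\item We fix $0<\sigma_0\le\frac1{16}$ and $4\le\beta_1\le\beta-1$. As in
\cite{JWX}, the weight is
\[
w_\ell(t,v)=\jv^\ell\exp\Big\{\frac{\sigma_0|v|^2}{1+t}\Big\}.
\]
We write
\[
\|g(t)\|_\ell=\|w_\ell(t)g(t)\|_{L^\infty_{x,v}},\qquad
\|g(t)\|_*=\|g(t)\|_\beta+\|\nabla_{x,v}g(t)\|_{\beta_1}.
\]
The weight is always taken at the time at which the function is evaluated.
Lebesgue norms are always written in full, as in $\|\cdot\|_{L^4}$.
\item With $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\e=(\sqrt\mu,\sqrt\mu)$, we set
\[
\rho_g=\langle g,q\e\rangle,\qquad m_g=\int_{\R^3}\sqrt\mu\,|g|\dd v,\qquad
[g]=\|\jv^{-1}g\|_{L^4_xL^\infty_v}.
\]
\item $\cG=\nabla_x(-\Delta_x)^{-1}$, with $\cG1=0$, and $E_g=-\cG\rho_g$. The
norm $\|E\|_{W^{1,\infty}}$ is the sum of $\|E\|_{L^\infty}$ and the Lipschitz
constant of $E$ in $x$.
\item Constants may depend on $B,\sigma_0,\beta,\beta_1$ and on the weight index
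$\ell$. Any other dependence is stated or shown by a subscript.
\end{itemize}

\subsection{Main results}
Write $F_\pm=\mu+\sqrt\mu f_\pm$. For a pair $g$, and a pair or scalar $f$, define
\begin{align*}
\gain(f,g)&=\iint B\sqrt{\mu(u)}\,f(v')\,(g_++g_-)(u')\dd\omega\dd u,\\
\loss(f,g)&=R(g)f,\qquad R(g)=\iint B\sqrt{\mu(u)}\,(g_++g_-)(u)\dd\omega\dd u,
\end{align*}
and $\Gamma=\gain-\loss$. The linearized collision operator is
\[
Lg=-\Gamma(g,\e)-\Gamma(\e,g)=\nu g-Kg,\qquad
\nu=R(\e),\qquad Kg=\gain(g,\e)+\Gamma(\e,g).
\]
Here $0<\nu_0\le\nu(v)\le C\jv$ and $|\nabla_v\nu|\le C$. Put
\begin{gather*}
\cT_E=\partial_t+v\cdot\nabla_x+qE\cdot\nabla_v,\qquad
\cK g=Kg+(v\cdot E_g)q\e,\\
\cN(f)=\Gamma(f,f)+\tfrac12(v\cdot E_f)qf.
\end{gather*}
Then \eqref{VPB} becomes
\begin{equation}\label{feq}
\cT_Ef+\nu f=\cK f+\cN(f),\qquad E=E_f.
\end{equation}
Equivalently, $G=\e+f=F/\sqrt\mu$ solves
\begin{equation}\label{Geq}
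\cT_EG=\Gamma(G,G)+\tfrac12(v\cdot E)qG.
\end{equation}
A \emph{mild solution} is a function $f$, with $\|f(t)\|_\beta$ locally bounded
in $t$, which satisfies \eqref{feq} in integrated form along almost every
characteristic; see Section \ref{sec:char}.

The defects of mass, momentum and energy are
\begin{equation}\label{cons}
\iint(F_\pm-\mu),\qquad\iint v(F_++F_--2\mu),\qquad
\iint|v|^2(F_++F_--2\mu)+\|E\|_{L^2}^2,
\end{equation}
with integration over $\T^3\times\R^3$. The entropy inequality is
\begin{equation}\label{ent}
\sum_\pm\iint F_\pm(t)\ln F_\pm(t)\le\sum_\pm\iint F_{\pm,0}\ln F_{\pm,0},
\end{equation}
and the relative entropy is
\[
\mathcal E(F)=\sum_\pm\iint\Big(F_\pm\ln\frac{F_\pm}\mu-F_\pm+\mu\Big)
+\frac12\|E\|_{L^2}^2.
\]
Finally, let $h=w_\beta f$ and $\tilde h=w_{\beta_1}f$. Since
$|\nabla_vw_{\beta_1}|\le Cw_\beta$, the norm $\|f\|_*$ is equivalent to
$\|h\|_{L^\infty}+\|\nabla_{x,v}\tilde h\|_{L^\infty}$, uniformly in time.

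\begin{theorem}\label{main}
There are constants $\lambda>0$, $C_0\ge1$ and, for all $M_0,D\ge1$, positive
constants $\varepsilon_1=\varepsilon_1(M_0)$ and $\varepsilon_0=\varepsilon_0(D)$
with the following property. Let $F_{\pm,0}=\mu+\sqrt\mu f_{\pm,0}\ge0$ have zero
defects \eqref{cons}, and suppose that
\begin{gather}
\|h_{\pm,0}\|_{L^\infty}\le M_0,\qquad
\|\nabla_{x,v}\tilde h_{\pm,0}\|_{L^\infty}\le D,\label{size}\\
\mathcal E(F_0)+\|f_{\pm,0}\|_{L^1_xL^\infty_v}\le\varepsilon_1,\label{small}\\
\|f_{+,0}-f_{-,0}\|_{L^\infty}\le\varepsilon_0.\label{neutral}
\end{gather}
Then \eqref{VPB} has a unique global mild solution. It is continuous on
$[0,\infty)\times\T^3\times\R^3$, satisfies $F_\pm\ge0$ and \eqref{ent}, and
conserves the quantities \eqref{cons}. For all $t\ge0$,
\begin{align}
\|h(t)\|_{L^\infty}&\le C_0M_0e^{-\lambda t},\label{est1}\\
\|(f_+-f_-)(t)\|_{L^\infty}&\le
\min\big\{\varepsilon_0e^{C_{M_0}Dt},\ C_0M_0e^{-\lambda t}\big\},\label{est2}\\
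\|\nabla_{x,v}\tilde h(t)\|_{L^\infty}&\le C_{M_0}De^{-\lambda t/2}.\label{est3}
\end{align}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{JWX}. That theorem assumes
$4\le\beta_1<\beta-4$ and has $\tilde h_{\pm,0}$ in place of $f_{\pm,0}$ in
\eqref{small}, so its hypotheses imply ours. With
$D=1+\|\nabla_{x,v}\tilde h_0\|_{L^\infty}$, $\lambda_1=\lambda$ and
$\lambda_2=\lambda/2$, its three estimates follow from
\eqref{est1}--\eqref{est3}. They have $D^2$ in place of $D$ in \eqref{est2}, and
$CD^2\min\{1,(1+\ln D)e^{-\lambda_2t}\}$ on the right of \eqref{est3}. As in
\cite{JWX}, $\varepsilon_1$ is independent of $D$, which is what permits large
amplitudes.
\end{remark}

\begin{remark}
We quote only classical facts: the coercivity of $L$ in the velocity variable
(Lemma \ref{gap}), the collision invariants and the $H$-theorem, basic elliptic
and transport theory, and the Csisz\'ar-Kullback-Pinsker inequality. No
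existence or decay theorem for a kinetic equation is assumed.
\end{remark}

\subsection{Main difficulties and strategy of the proof}
There are three difficulties. The nonlinear terms lose a power of $v$ and are
not small at first. The characteristics depend on the solution. The gradient of
the solution is large, yet it must be controlled for all time. We work under the
{\it a priori} assumption
\begin{equation}\label{A}
\|E(t)\|_{W^{1,\infty}}\le(1+t)^{-4},\qquad 0\le t\le T.
\end{equation}

The main step is Proposition \ref{linear}. For solutions of
$\cT_Eg+\nu g=\cK g+S$ whose conserved moments vanish, it states that
\begin{equation}\label{key}
e^{2\lambda t}\|g(t)\|_\ell^2\le C\|g(0)\|_\ell^2
+C\int_0^te^{2\lambda s}(1+s)^2\|S(s)\|_{\ell-1}^2\dd s.
\end{equation}
The source is measured with one power of $v$ less than the solution. This power
is recovered from the damping $\sigma_0|v|^2/(1+t)^2$ produced by the weight,
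through the Cauchy-Schwarz inequality in time. Every nonlinear term can therefore
be put into $S$ and handled by Gronwall's inequality. For this a coefficient needs
only to be square integrable in time against a polynomial weight; it need not be
small at each time.

Applied to $f$, \eqref{key} gives boundedness and decay together, because
dispersion makes the velocity average $m_f$ small outside a short initial
interval. Applied to $\nabla_xf$ and $\nabla_vf$, it gives a triangular system
of integral inequalities, and hence the bound and the decay of the gradient.
Near neutrality then closes \eqref{A}.

In \cite{JWX}, the $L^\infty$ bound, the $L^\infty$ decay, the two gradient
bounds and the gradient decay are obtained by separate arguments. The spatial
gradient requires an integration by parts in a twice iterated Duhamel formula,
and so second derivatives of the characteristics. That proof also needs a
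logarithmic estimate for $\nabla_x^2\phi$ and a local lifespan independent of
$D$. None of these is needed here.

Several ideas come from earlier work. The weight and its damping are due to
\cite{DYZ}, the passage from $L^2$ to $L^\infty$ to \cite{Guo10}, and the use of
small velocity averages for large amplitudes to \cite{DHWY}. Lemma \ref{disp} is
the dispersion estimate of \cite{BD} in the mixed norms of \cite{CP}. Lemma
\ref{coll} uses Carleman's change of variables \cite{Ca} and is close to the gain
estimate of \cite{DW}. The functionals in Lemma \ref{L2} follow \cite{Ka,DS}.
Interpolation is used to control $\nabla_x^2\phi$ in \cite{CKL}. The closing
argument based on $f_+-f_-$ is that of \cite{JWX}. Our contribution is the form
\eqref{key} of the linear estimate and the reduction of the global problem to it.

\subsection{Organization of the paper}
Section 2 collects estimates for the field, the characteristics and the
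collision terms. Section 3 constructs local solutions, and Section 4 proves the
linear estimate. Sections 5 and 6 apply it to $f$ and to $\nabla_{x,v}f$.
Section 7 closes \eqref{A} and proves Theorem \ref{main}.

\section{Preliminaries}

The following coercivity property is classical. See \cite{Grad} for one species,
and \cite[Lemma 1]{Guo03} and \cite{DJMZ} for several species. It is a consequence
of the compactness of $K$ on $L^2_v$ and the description of the collision
invariants.

\begin{lemma}\label{gap}
The operator $L$ is symmetric in $L^2_v$, and its null space is spanned by $\e$,
$q\e$, $v_1\e$, $v_2\e$, $v_3\e$ and $|v|^2\e$. If $P$ is the orthogonal
projection onto this space, then
$\langle Lg,g\rangle\ge\lambda_0\|g-Pg\|_{L^2_v}^2$ for some $\lambda_0>0$.
\end{lemma}

\subsection{The Poisson equation in the torus}
The kernel of $\cG$ is bounded by $C|x|^{-2}$, which belongs to $L^{4/3}(\T^3)$.
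Hence
\begin{equation}\label{E0}
\|E_g\|_{L^\infty}\le C\|\rho_g\|_{L^4}\le C\|m_g\|_{L^4}\le C\|g\|_{L^\infty}.
\end{equation}
If $\rho_g$ is bounded, $E_g$ is log-Lipschitz. Schauder's estimate and
interpolation give
\begin{equation}\label{E1}
\|E_g\|_{W^{1,\infty}}\le C\|\rho_g\|_{C^{0,1/2}}
\le C\|\rho_g\|_{L^\infty}^{1/2}\|\rho_g\|_{W^{1,\infty}}^{1/2}.
\end{equation}

\subsection{Characteristics}\label{sec:char}
Let $E$ be bounded and log-Lipschitz in $x$, locally uniformly in time. The
equations
\[
\dot X_\pm(s)=V_\pm(s),\qquad\dot V_\pm(s)=\pm E(s,X_\pm(s)),\qquad
(X_\pm,V_\pm)(t)=(x,v)
\]
define two flows that preserve Lebesgue measure. Set
\[
(U(t,s)g)_\pm(x,v)=\exp\Big\{-\int_s^t\nu(V_\pm(\tau))\dd\tau\Big\}\,
g_\pm(X_\pm(s),V_\pm(s)).
\]
The mild form of $\cT_Eg+\nu g=H$ is
\begin{equation}\label{Duh}
g(t)=U(t,t_0)g(t_0)+\int_{t_0}^tU(t,s)H(s)\dd s.
\end{equation}
For locally bounded $g$ and $H$, it implies the equation in distributions. The
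converse holds if $E$ is Lipschitz in $x$ (compose with the bi-Lipschitz flow), or
if $g$ is locally Lipschitz (mollify $g$). The two species are estimated in the
same way, so we drop the sign from $X,V$.

\begin{lemma}\label{transport}
Let $\ell\ge1$ and
$\int_{t_0}^t(\|E\|_{L^\infty}+\|E\|_{L^\infty}^2)\dd s\le1$, which holds under
\eqref{A}. Then
\begin{align}
\|U(t,s)g(s)\|_\ell&\le Ce^{-\nu_0(t-s)}\|g(s)\|_\ell,
\qquad t_0\le s\le t,\label{U1}\\
\Big\|\int_{t_0}^tU(t,s)H(s)\dd s\Big\|_\ell^2
&\le C\int_{t_0}^te^{-\nu_0(t-s)}(1+s)^2\|H(s)\|_{\ell-1}^2\dd s.\label{U2}
\end{align}
\end{lemma}

\begin{proof}
Along a characteristic,
\begin{align*}
\frac{\mathrm d}{\mathrm d\tau}\ln w_\ell(\tau,V(\tau))
&\le-\frac{\sigma_0|V|^2}{(1+\tau)^2}
+|E|\Big(\ell+\frac{2\sigma_0|V|}{1+\tau}\Big)\\
&\le-\frac{\sigma_0|V|^2}{2(1+\tau)^2}+\ell|E|+2\sigma_0|E|^2.
\end{align*}
With $\vartheta(\tau)=\nu_0+\frac{\sigma_0}2(1+\tau)^{-2}|V(\tau)|^2$, this gives
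\[
w_\ell(t,v)\,e^{-\int_s^t\nu(V)}\le Cw_\ell(s,V(s))\,e^{-\int_s^t\vartheta},
\]
and \eqref{U1} follows. Moreover
$\langle V(s)\rangle\le C(1+s)\vartheta(s)^{1/2}$. So each component of
$w_\ell\int_{t_0}^tU(t,s)H(s)\dd s$ is bounded by
\[
C\int_{t_0}^te^{-\int_s^t\vartheta}\,\vartheta(s)^{1/2}(1+s)\|H(s)\|_{\ell-1}\dd s.
\]
Now \eqref{U2} follows from the Cauchy-Schwarz inequality, since
$\int_{t_0}^t\vartheta(s)e^{-\int_s^t\vartheta}\dd s\le1$ and $\vartheta\ge\nu_0$.
\end{proof}

\begin{lemma}\label{disp}
Assume \eqref{A}, and let $\kappa(\tau)=e^{-\nu_0\tau}(1+\tau^{-3/4})$. Then
\[
\|m_{U(t,s)g}\|_{L^\infty}\le C\kappa(t-s)\,[g],\qquad 0\le s<t\le T.
\]
\end{lemma}

\begin{proof}
Fix $t,x$ and lift the characteristics to $\R^3$. They satisfy
\[
X(s)=x-(t-s)v\pm\int_s^t(\tau-s)E(\tau,X(\tau))\dd\tau.
\]
Let $\xi(s)$ be the difference of the positions corresponding to two velocities
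$v,\tilde v$, and let $\alpha=\sup_{0\le s<t}|\xi(s)|/(t-s)$, which is finite.
Since $\int_0^\infty\tau(1+\tau)^{-4}\dd\tau=\frac16$,
\[
|\xi(s)+(t-s)(v-\tilde v)|\le\tfrac16(t-s)\alpha.
\]
Thus $\alpha\le\frac65|v-\tilde v|$, and
\[
\tfrac45(t-s)|v-\tilde v|\le|\xi(s)|\le\tfrac65(t-s)|v-\tilde v|.
\]
So $v\mapsto X(s)$ is injective, has Jacobian at least $(\frac45(t-s))^3$ in
absolute value, and maps a unit cube $\Omega$ into at most $C(1+t-s)^3$ period
cells. For $\chi=\|\jv^{-1}g\|_{L^\infty_v}$ we obtain
\[
\int_\Omega\chi(X(s))\dd v\le\Big(\int_\Omega\chi^4(X(s))\dd v\Big)^{1/4}
\le C\big(1+(t-s)^{-3/4}\big)[g].
\]
Finally $|V(s)-v|\le\frac13$, so $|g(X(s),V(s))|\le C\jv\chi(X(s))$. Multiply by
$e^{-\nu_0(t-s)}\sqrt{\mu(v)}$ and sum over a tiling of $\R^3$ by unit cubes.
\end{proof}

\subsection{Estimates for the collision terms}
Let $\#$ stand for gain or loss. Define $\Gamma^i_\#$ as $\Gamma_\#$ with
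$\sqrt{\mu(u)}$ replaced by $\partial_{u_i}\sqrt{\mu(u)}$. The substitution
$z=u-v$ shows that
\begin{equation}\label{Leib}
\partial_{v_i}\Gamma_\#(f,g)=\Gamma_\#(\partial_{v_i}f,g)
+\Gamma_\#(f,\partial_{v_i}g)+\Gamma^i_\#(f,g).
\end{equation}
Since $\sigma_0<\frac14$, any polynomial multiple of $\e$ has $\|\cdot\|_\ell$
norm bounded uniformly in time.

\begin{lemma}\label{coll}
Let $\ell\ge4$ and $\eta>0$. Uniformly in time,
\begin{align}
\|\Gamma_\#(f,g)\|_{\ell-1}+\|\Gamma^i_\#(f,g)\|_{\ell-1}
&\le C\|f\|_\ell\|g\|_\ell,\label{C1}\\
\|\gain(f,g)\|_{L^\infty}&\le C\|f\|_{L^\infty}\|g\|_\ell,\label{C2}
\end{align}
and for almost every $(x,v)$,
\begin{align}
w_{\ell-1}|\Gamma(g,g)|&\le\|g\|_\ell\big(\eta\|g\|_\ell+C_\eta m_g(x)\big),
\label{C3}\\
w_\ell|\cK g|&\le\eta\|g\|_\ell+C_\eta\big(m_g(x)+\|m_g\|_{L^4}\big).\label{C4}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\cI g(v)=\int_{\R^3}|v-\xi|^{-1}|g(\xi)|\dd\xi$. We claim that
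\begin{equation}\label{Carl}
\iint|v-u|^\gamma|\cos\theta|\,\mu^{1/4}(u)\big(|g(v')|+|g(u')|\big)
\dd\omega\dd u\le C\,\cI g(v).
\end{equation}
For fixed $u$, the map $\omega\mapsto v'$ sends $|\cos\theta|\dd\omega$ to a
uniform measure on the sphere with diameter $[v,u]$, and $u'$ is the antipode of
$v'$. So the two terms have the same integral. For fixed $\omega$, write
$u-v=r\omega+y$ with $y\perp\omega$. Then $v'=v+r\omega$ and
$|v-u|^\gamma|\cos\theta|\le|r||y|^{\gamma-1}$. The plane integral
$\int|y|^{\gamma-1}\mu^{1/4}(v'+y)\dd y$ is bounded uniformly in $v'$ and
$\omega$, and
$\int_{\mathbb S^2}\int_\R|r||g(v+r\omega)|\dd r\dd\omega=2\cI g(v)$. This proves
\eqref{Carl}.

\emph{Step 2.} From \eqref{Carl} we get
\begin{equation}\label{g1}
|\gain(f,g)|+|\gain(g,f)|\le C\|f\|_{L^\infty}\,\cI g(v).
\end{equation}
Since $|v|^2\le|v'|^2+|u'|^2$, we have
\[
w_\ell(v)\le Cw_\ell(v')w_\ell(u')
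\big(\langle v'\rangle^{-\ell}+\langle u'\rangle^{-\ell}\big).
\]
Also $\cI(\langle\cdot\rangle^{-\ell})\le C\jv^{-1}$, because $\ell>3$. So
\eqref{Carl} gives
\begin{equation}\label{g2}
w_\ell|\gain(f,g)|\le C\jv^{-1}\|f\|_\ell\|g\|_\ell.
\end{equation}
For the loss term,
\begin{equation}\label{g3}
|R(g)|\le C\jv\int\mu^{1/4}|g|\dd u.
\end{equation}
These bounds remain true with $\partial_{u_i}\sqrt\mu$ in place of $\sqrt\mu$.
They prove \eqref{C1} and \eqref{C2}.

\emph{Step 3.} For every $\eta>0$, uniformly in $v$,
\begin{equation}\label{g4}
\cI g(v)+\int\mu^{1/4}|g|\dd\xi\le\eta\|g\|_\ell+C_\eta m_g(x).
\end{equation}
Indeed, the region $\{|\xi-v|\ge r,\ |\xi|\le r^{-2}\}$ contributes at most
$C_rm_g(x)$. On its complement, $|g|\le\langle\xi\rangle^{-4}\|g\|_\ell$ gives a
contribution of at most $Cr\|g\|_\ell$ for $0<r<1$.

Use \eqref{g2} for $|v|\ge C/\eta$. On the remaining ball $w_\ell\le C_\eta$, and
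we use \eqref{g1} and \eqref{g4} with a smaller parameter. The result is
\[
w_\ell\big(|\gain(f,g)|+|\gain(g,f)|\big)
\le\|f\|_\ell\big(\eta\|g\|_\ell+C_\eta m_g(x)\big).
\]
Take $f=g$ for \eqref{C3} and $f=\e$ for \eqref{C4}. The loss terms $R(g)g$ and
$R(g)\e$ are bounded by \eqref{g3} and \eqref{g4}, and $(v\cdot E_g)q\e$ by
\eqref{E0}.
\end{proof}

\section{Local-in-time existence}

\begin{proposition}\label{local}
Let $\|f(t_0)\|_*<\infty$. There is $\tau>0$, depending only on upper bounds for
$t_0$ and $\|f(t_0)\|_*$, such that \eqref{feq} has a unique mild solution on
$[t_0,t_0+\tau]$. The norm $\|f(t)\|_*$ is bounded there, and $f$ is locally
Lipschitz in $(t,x,v)$. If $F_\pm(t_0)\ge0$, then $F_\pm\ge0$, the quantities
\eqref{cons} are constant, and $\sum_\pm\iint F_\pm\ln F_\pm$ is nonincreasing.
\end{proposition}

\begin{proof}
\emph{Step 1. Existence.} For $A\ge1$, consider the continuous functions $f$ on
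$[t_0,t_0+\tau]\times\T^3\times\R^3$ with $\sup_t\|f(t)\|_*\le A$. They form a
complete metric space for the distance $\sup_t\|f-\tilde f\|_{\beta_1}$. Put
$H(f)=\cK f+\cN(f)$. By \eqref{E0}, \eqref{E1}, \eqref{Leib} and \eqref{C1},
\begin{gather*}
\|E_f\|_{W^{1,\infty}}\le CA,\qquad
\|H(f)\|_{\beta-1}+\|\nabla_{x,v}H(f)\|_{\beta_1-1}\le CA^2,\\
\|H(f)-H(\tilde f)\|_{\beta_1-1}+\|E_f-E_{\tilde f}\|_{L^\infty}
\le CA\|f-\tilde f\|_{\beta_1}.
\end{gather*}
Let $\Phi f$ be the right side of \eqref{Duh} with field $E_f$, source $H(f)$ and
the given datum. It is continuous. If $\tau A^2$ is small, then Lemma
\ref{transport} applies and the flow has an absolute Lipschitz bound. Since
$|\nabla_v\nu|\le C$, the chain rule gives, for each species,
\[
|\nabla_{x,v}U(t,s)g|\le C\,U(t,s)\big(|g|+|\nabla_{x,v}g|\big).
\]
Lemma \ref{transport} now yields
\[
\|\Phi f(t)\|_*\le C_1\|f(t_0)\|_*+C(1+t_0)\sqrt\tau A^2.
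\]
Take $A=1+2C_1\|f(t_0)\|_*$. Then $\Phi$ maps the space into itself for small
$\tau$. The difference $g=\Phi\tilde f-\Phi f$ vanishes at $t_0$ and solves
\begin{equation}\label{diff}
\cT_{E_{\tilde f}}g+\nu g=H(\tilde f)-H(f)-q(E_{\tilde f}-E_f)\cdot\nabla_v\Phi f.
\end{equation}
By \eqref{U2},
$\|g(t)\|_{\beta_1}\le C(1+t_0)\sqrt\tau A^2\sup_s\|f-\tilde f\|_{\beta_1}$. So
$\Phi$ is a contraction for small $\tau$. Its fixed point $f$ solves \eqref{feq},
and the equation shows that $\partial_tf$ is locally bounded.

\emph{Step 2. Uniqueness.} Let $\tilde f$ be any mild solution with the same
datum. Since $f=\Phi f$ is locally Lipschitz, $g=\tilde f-f$ satisfies
\eqref{diff} in mild form along the characteristics of $E_{\tilde f}$. The
$\|\cdot\|_{\beta_1-1}$ norm of the right side is at most a constant times
$\|g\|_{\beta_1}$. By \eqref{U2} and Gronwall's inequality, used on successive
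short intervals, $g=0$.

\emph{Step 3. Positivity.} Let $n_\pm=\max\{-G_\pm,0\}$ and
$\bar G=(|G_+|,|G_-|)$. By \eqref{Geq}, componentwise along the characteristics,
\[
\cT_En+\nu n\le\gain(n,\bar G)+\gain(\bar G,n)+\loss(n,\bar G)+(\nu+|v||E|)n.
\]
By \eqref{C1}, the $\|\cdot\|_{\beta-1}$ norm of the right side is at most a
constant times $\|n\|_\beta$. Since $n(t_0)=0$, \eqref{U2} and Gronwall's
inequality give $n=0$.

\emph{Step 4. Conservation and entropy.} The functions $F_\pm$ and their first
derivatives have Gaussian decay in $v$. We may therefore integrate \eqref{VPB}
against $1$, $v$ and $|v|^2$. Let $j=\int v(F_+-F_-)\dd v$. The relation
$\partial_t\rho_f+\nabla_x\cdot j=0$ gives
$\frac{\mathrm d}{\mathrm dt}\|E\|_{L^2}^2=-2(E,j)$, and also
$\int\rho_fE\dd x=0$. Hence the quantities \eqref{cons} are constant.

For $0<\epsilon<\frac12$, let $F^\epsilon_\pm=F_\pm+\epsilon\mu$. This pair
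solves the first line of \eqref{VPB}, with the same field, up to an error
$O(\epsilon\sqrt\mu)$. Moreover
$|\ln F_\pm^\epsilon|\le C(|\ln\epsilon|+\jv^2)$. Here the constants depend on
the solution. Multiply by $1+\ln F_\pm^\epsilon$ and use the $H$-theorem,
\[
\sum_\pm\int Q(F^\epsilon_\pm,F^\epsilon_++F^\epsilon_-)\ln F^\epsilon_\pm\dd v\le0.
\]
We obtain
$\frac{\mathrm d}{\mathrm dt}\sum_\pm\iint F_\pm^\epsilon\ln F_\pm^\epsilon
\le C\epsilon|\ln\epsilon|$. Integrate in time and let $\epsilon\to0$.
\end{proof}

\section{Exponential decay for the linear equation}

In this section $E$ is any field satisfying \eqref{A}, $\ell\ge4$, and $g$ is a
mild solution on $[0,T]$ of
\begin{equation}\label{lin}
\cT_Eg+\nu g=\cK g+S,\qquad\text{that is,}\qquad
\cT_Eg+Lg=(v\cdot E_g)q\e+S.
\end{equation}
We assume that $\|g(t)\|_\ell$ and $\|S(t)\|_{\ell-1}$ are bounded. Let $|\Pi g|$
be the $L^2_v$ norm of $\Pi g=\int_{\T^3}Pg\dd x$. With the constant $\lambda$
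fixed in the next lemma, put
\[
\cB(t)^2=\|g(0)\|_\ell^2+\int_0^te^{2\lambda s}
\big\{(1+s)^2\|S(s)\|_{\ell-1}^2+|\Pi g(s)|^2\big\}\dd s.
\]

\subsection{Decay in $L^2$}

\begin{lemma}\label{L2}
There is $\lambda\in(0,\nu_0/2]$, depending only on $B$, such that
$\|g(t)\|_{L^2}\le Ce^{-\lambda t}\cB(t)$ on $[0,T]$.
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the $L^2$ norm in $x$ or in $(x,v)$. Write
$\rho=\rho_g$ and
\begin{gather*}
Pg=\{a+\bb\cdot v+c(|v|^2-3)\}\e+\tfrac12\rho\,q\e,\qquad r=g-Pg,\\
\cR=\|S\|+\|E\|_{L^\infty}\|g\|+|\Pi g|.
\end{gather*}

\emph{Step 1. Moment equations.} If $\psi$ is a polynomial times $\e$ or $q\e$,
then \eqref{lin} gives
\begin{multline}\label{mom}
\partial_t\langle g,\psi\rangle+\nabla_x\cdot\langle Pg,v\psi\rangle
-E_g\cdot\langle vq\e,\psi\rangle\\
=-\nabla_x\cdot\langle r,v\psi\rangle-\langle r,L\psi\rangle
+\langle S,\psi\rangle+E\cdot\langle qg,\nabla_v\psi\rangle.
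\end{multline}
The right side has $H^{-1}_x$ norm at most $C(\|r\|+\cR)$; we write $\simeq$ for
equality up to such a term. In particular,
\begin{equation}\label{dt}
\|\partial_t\langle g,\psi\rangle\|_{H^{-1}}\le C(\|g\|+\cR).
\end{equation}
The moments
\[
\Lambda=\langle g,v(|v|^2-5)\e\rangle,\qquad
\Theta_{ik}=\langle g,(v_iv_k-\tfrac13|v|^2\delta_{ik})\e\rangle,\qquad
j=\langle g,vq\e\rangle
\]
vanish on the null space of $L$, so their norms are at most $C\|r\|$. Evaluating
the Gaussian integrals in \eqref{mom}, we find
\begin{align*}
\partial_t\Lambda+20\nabla_xc&\simeq0,&
\partial_t\Theta_{ik}+2(\partial_i\bb_k+\partial_k\bb_i)
-\tfrac43\delta_{ik}\nabla_x\cdot\bb&\simeq0,\\
\partial_tj+\nabla_x\rho-2E_g&\simeq0,&
\partial_t\bb+\nabla_x(a+2c)&\simeq0.
\end{align*}

\emph{Step 2. The hydrodynamic part.} The operator $\cG$ is bounded from $H^{-1}$
to $L^2$ and from $L^2$ to $H^1$. Denote spatial means by a bar. Plancherel's
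identity gives $(\nabla_xp,\cG p)=\|p-\bar p\|^2$ for a scalar $p$, and
\[
\sum_{i,k}\big(\partial_i\bb_k+\partial_k\bb_i
-\tfrac23\delta_{ik}\nabla_x\cdot\bb,\ \cG_i\bb_k\big)\ge\|\bb-\bar\bb\|^2.
\]
Also $(-E_g,\cG\rho)=\|E_g\|^2\ge0$, and the squared means of $a,\bb,c,\rho$ are
at most $C|\Pi g|^2\le C\cR\|g\|$. Define
\[
J_1=(\Lambda,\cG c)+\sum_{i,k}(\Theta_{ik},\cG_i\bb_k)+(j,\cG\rho),\qquad
J_2=(\bb,\cG a).
\]
Both are bounded in absolute value by $C\|g\|^2$. When we differentiate them, we
use the four moment equations for the first factors and \eqref{dt} for the second
factors. With $p^2=\|\bb\|^2+\|c\|^2+\|\rho\|^2$, this gives
\begin{align*}
J_1'&\le-p^2+C(\|r\|+\cR)\|g\|,\\
J_2'&\le-\|a\|^2+C(p+\|r\|+\cR)\|g\|.
\end{align*}

\emph{Step 3. The energy.} Since the flows preserve measure,
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|g\|^2+\int\langle Lg,g\rangle\dd x
=(E_g,j)+\int\langle S,g\rangle\dd x.
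\]
Taking $\psi=q\e$ in \eqref{mom} shows that
$\|\partial_t\rho+\nabla_x\cdot j\|\le C\cR$. Hence
$\frac12\frac{\mathrm d}{\mathrm dt}\|E_g\|^2\le-(E_g,j)+C\cR\|g\|$. By Lemma
\ref{gap},
\[
\tfrac{\mathrm d}{\mathrm dt}(\|g\|^2+\|E_g\|^2)\le-2\lambda_0\|r\|^2+C\cR\|g\|.
\]
For small $\delta>0$, the functional
$\mathcal H=\|g\|^2+\|E_g\|^2+\delta^2J_1+\delta^3J_2$ is comparable to $\|g\|^2$.
Young's inequality gives
\[
\mathcal H'\le-\lambda_0\|r\|^2-\tfrac12\delta^2p^2-\delta^3\|a\|^2
+C\delta^4\|g\|^2+C\cR\|g\|.
\]
As $\|g\|^2$ is comparable to $\|r\|^2+p^2+\|a\|^2$, we can fix $\delta$ so small
that the term $C\delta^4\|g\|^2$ is absorbed. Using Young's inequality again, we
find $\lambda\in(0,\nu_0/2]$ such that
\[
\mathcal H'\le(-2\lambda+C\|E\|_{L^\infty})\mathcal H+C(\|S\|^2+|\Pi g|^2).
\]
Now $\int_0^T\|E\|_{L^\infty}\dd t\le1$ and $\|\cdot\|\le C\|\cdot\|_{\ell-1}$, so
Gronwall's inequality completes the proof.
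\end{proof}

\subsection{Decay in $L^\infty$}

\begin{proposition}\label{linear}
For $0\le t\le T$ we have $\|g(t)\|_\ell\le Ce^{-\lambda t}\cB(t)$, where $C$ is
independent of $T$ and $E$.
\end{proposition}

\begin{proof}
Fix $t$, write $\cB=\cB(t)$, and set
\[
N=\sup_{s\le t}e^{\lambda s}\|g(s)\|_\ell,\qquad
N_1=\sup_{s\le t}e^{\lambda s}\|m_g(s)\|_{L^\infty}.
\]
By \eqref{Duh} and Lemma \ref{transport},
\begin{equation}\label{split}
g(s)=g^0(s)+\int_0^sU(s,\tau)\cK g(\tau)\dd\tau,\qquad
\|g^0(s)\|_\ell\le Ce^{-\lambda s}\cB,
\end{equation}
where $g^0$ collects the contributions of $g(0)$ and $S$. Estimating the integral
by \eqref{U1} and \eqref{C4}, we get $N\le C\cB+C\eta N+C_\eta N_1$. For a fixed
small $\eta$ this gives
\begin{equation}\label{NN}
N\le C\cB+CN_1.
\end{equation}
Next, Lemma \ref{L2} implies
\[
\|m_g(s)\|_{L^4}\le\|m_g(s)\|_{L^\infty}^{1/2}\|m_g(s)\|_{L^2}^{1/2}
\le Ce^{-\lambda s}\sqrt{N\cB}.
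\]
By \eqref{C4}, for every $\eta>0$ we therefore have
$[\cK g(s)]\le e^{-\lambda s}(\eta N+C_\eta\sqrt{N\cB})$. The function
$e^{\lambda\tau}\kappa(\tau)$ is integrable on $(0,\infty)$, so \eqref{split} and
Lemma \ref{disp} give
\[
N_1\le C\cB+C\eta N+C_\eta\sqrt{N\cB}.
\]
Insert this into \eqref{NN} and take $\eta$ small. Since $N$ is finite, we
conclude that $N\le C\cB$.
\end{proof}

\section{Uniform $L^\infty$-estimate and decay}

From now on the data have zero defects, are nonnegative, and satisfy
\eqref{size}. Let $f$ be the solution given by Proposition \ref{local} on its
maximal interval $[0,T^*)$, let $E=E_f$, and let $T<T^*$.

\begin{proposition}\label{Linf}
There is $C_0\ge1$ and, for each $M_0\ge1$, a number $\varepsilon_1(M_0)>0$ such
that \eqref{A} and \eqref{small} imply
\[
\|f(t)\|_\beta\le C_0M_0e^{-\lambda t},\qquad0\le t\le T.
\]
\end{proposition}

\begin{proof}
The function
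\[
Y(t)=\int_0^te^{2\lambda s}(1+s)^2\|\Gamma(f,f)(s)\|_{\beta-1}^2\dd s
\]
is continuous and nondecreasing, and $Y(0)=0$. Suppose that $Y(T_1)\le1$ for some
$T_1\le T$. We show that the asserted bound holds on $[0,T_1]$ and that
$Y(T_1)\le\frac12$. By continuity, this proves the proposition.

\emph{Step 1. Decay.} Since the defects vanish, we have
$|\Pi f|\le C\|E\|_{L^2}^2$. By \eqref{A} and \eqref{E0},
\[
|\Pi f(s)|+\|(v\cdot E)qf(s)\|_{\beta-1}\le C(1+s)^{-4}\|f(s)\|_\beta.
\]
Proposition \ref{linear} with $g=f$, $S=\cN(f)$ and $\ell=\beta$ gives
\[
e^{2\lambda t}\|f(t)\|_\beta^2\le C(M_0^2+1)
+C\int_0^t(1+s)^{-6}e^{2\lambda s}\|f(s)\|_\beta^2\dd s.
\]
By Gronwall's inequality, $\|f(t)\|_\beta\le Me^{-\lambda t}$ on $[0,T_1]$, where
$M=C_0M_0$.

\emph{Step 2. Smallness of the velocity average.} Below, $o(1)$ denotes a
quantity that depends only on $M_0$ and $\varepsilon_1$ and tends to zero as
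$\varepsilon_1\to0$ with $M_0$ fixed. The conservation laws and \eqref{ent} give
$\mathcal E(F(t))\le\varepsilon_1$. Both $F_\pm$ and $\mu$ are probability
densities on $\T^3\times\R^3$, so the Csisz\'ar-Kullback-Pinsker inequality yields
\[
\|F_\pm-\mu\|_{L^1}^2\le2\iint F_\pm\ln(F_\pm/\mu)\le2\varepsilon_1.
\]
Thus $\|m_f\|_{L^1}\le C\sqrt{\varepsilon_1}$. Since $\|m_f\|_{L^\infty}\le CM$,
we get $\|m_f\|_{L^4}\le o(1)$. By \eqref{E0}, \eqref{C3} and \eqref{C4},
\[
[\cK f+\cN(f)]\le\inf_{\eta>0}CM\big(\eta M+C_\eta\|m_f\|_{L^4}\big)\le o(1).
\]
Moreover $[f_0]\le CM_0^{3/4}\varepsilon_1^{1/4}$ by \eqref{small}. Applying Lemma
\ref{disp} to the mild form of \eqref{feq}, and recalling Step 1, we obtain
\[
\|m_f(t)\|_{L^\infty}\le\min\big\{o(1)(1+t^{-3/4}),\ CMe^{-\lambda t}\big\},
\qquad0<t\le T_1.
\]
Dominated convergence on $(0,\infty)$, applied to the right side, shows that
\[
\int_0^{T_1}(1+s)^2\|m_f(s)\|_{L^\infty}^2\dd s\le o(1).
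\]

\emph{Step 3. Closing the estimate.} By \eqref{C3} and Steps 1 and 2,
\begin{align*}
Y(T_1)&\le2M^2\int_0^{T_1}(1+s)^2
\big(\eta^2M^2e^{-2\lambda s}+C_\eta^2\|m_f(s)\|_{L^\infty}^2\big)\dd s\\
&\le C\eta^2M^4+2M^2C_\eta^2\,o(1).
\end{align*}
Choose first $\eta$ and then $\varepsilon_1$, in terms of $M_0$ only, so that the
right side is at most $\frac12$.
\end{proof}

\section{Uniform $W^{1,\infty}$-bound and decay}

\begin{proposition}\label{W1}
Assume \eqref{A}, and suppose that $\|f(t)\|_\beta\le Me^{-\lambda t}$ on $[0,T]$
for some $M\ge1$. Then
\[
\|f(t)\|_*\le C_MDe^{-\lambda t/2},\qquad0\le t\le T.
\]
\end{proposition}

\begin{proof}
In this proof $C$ may depend on $M$. We have
$\|\nabla_{x,v}f_0\|_{\beta_1}\le CD$ and
\[
\|f(t)\|_\beta+\|E(t)\|_{W^{1,\infty}}\le C(1+t)^{-4}.
\]
By \eqref{Leib} and \eqref{C1}, it follows that
\begin{equation}\label{dN}
\|\nabla_{x,v}\cN(f)\|_{\beta_1-1}+\|\nabla_xE\cdot\nabla_vf\|_{\beta_1-1}
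\le C(1+t)^{-4}\|f\|_*.
\end{equation}

Differentiate \eqref{feq} in distributions. Since $E$ is Lipschitz in $x$, each
first derivative of $f$ is a mild solution of an equation of the form
\eqref{lin}. For $g=\partial_{x_i}f$ we have $E_g=\partial_{x_i}E$, so that
\[
S=\partial_{x_i}\cN(f)-q\,\partial_{x_i}E\cdot\nabla_vf,\qquad\Pi g=0.
\]
For $g=\partial_{v_i}f$ we have
\begin{align*}
S&=\partial_{v_i}\cN(f)-\partial_{x_i}f+S_0,\\
S_0&=(L\partial_{v_i}f-\partial_{v_i}Lf)+\partial_{v_i}\{(v\cdot E)q\e\}
-(v\cdot E_g)q\e.
\end{align*}
By \eqref{Leib}, the commutator in $S_0$ contains no derivative of $f$.
Integration by parts in $v$ gives
$\|\rho_g\|_{L^\infty}+|\Pi g|\le C\|f\|_\beta$. Hence, by \eqref{C1} and
\eqref{E0},
\begin{equation}\label{S0}
\|S_0\|_{\beta_1-1}+|\Pi g|\le C\|f\|_\beta\le Ce^{-\lambda t}.
\end{equation}

Define
\begin{gather*}
y_1(t)=e^{2\lambda t}\|\nabla_xf(t)\|_{\beta_1}^2,\qquad
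y_2(t)=(1+t)^{-3}e^{2\lambda t}\|\nabla_vf(t)\|_{\beta_1}^2,\\
Z(t)=D^2+\int_0^t(1+s)^{-3}(y_1+y_2)(s)\dd s.
\end{gather*}
The terms in \eqref{dN} contribute to $\cB(t)^2$ at most
\[
C\int_0^t(1+s)^{-6}e^{2\lambda s}\|f(s)\|_*^2\dd s\le CZ(t).
\]
So Proposition \ref{linear} with $\ell=\beta_1$, applied to $\nabla_xf$, gives
$y_1\le CZ$. Applied to $\nabla_vf$, together with \eqref{S0}, it gives
\[
(1+t)^3y_2(t)\le CZ(t)+C\int_0^t(1+s)^2(1+y_1(s))\dd s\le C(1+t)^3Z(t),
\]
since $Z\ge1$ is nondecreasing. Therefore $Z'\le C(1+t)^{-3}Z$, and so
$Z\le CD^2$. We conclude that
$\|\nabla_{x,v}f(t)\|_{\beta_1}\le CD(1+t)^{3/2}e^{-\lambda t}$, which proves the
proposition.
\end{proof}

\section{Proof of Theorem \ref{main}}

Assume \eqref{small}, with $\varepsilon_1$ no larger than in Proposition
\ref{Linf}.

\medskip\noindent\emph{Step 1. The difference of the two species.}
Suppose that \eqref{A} holds on $[0,T]$. Propositions \ref{Linf} and \ref{W1} give
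\eqref{est1} and \eqref{est3} on this interval. Let $d=f_+-f_-$. Subtracting the
two components of \eqref{Geq}, we get
\[
(\partial_t+v\cdot\nabla_x)d+R(G)d
=\gain(d,G)-E\cdot\big(\nabla_v-\tfrac v2\big)(G_++G_-).
\]
Here $R(G)\ge0$, because $G_\pm\ge0$. By \eqref{E0},
$\|E\|_{L^\infty}\le C\|d\|_{L^\infty}$. So by \eqref{C2} the right side is at most
$C(1+\|f\|_*)\|d\|_{L^\infty}$ in absolute value. Integration along straight lines
and Gronwall's inequality give
\begin{equation}\label{dest}
\|d(t)\|_{L^\infty}\le\|d(0)\|_{L^\infty}e^{C_{M_0}Dt}.
\end{equation}

Let $A=\max\{M_0,D\}$. We may apply Proposition \ref{W1} with $M=C_0A$, and
\eqref{dest} then holds with a constant $C_A$ in place of $C_{M_0}D$. By
\eqref{E1},
\begin{equation}\label{close}
\|E(t)\|_{W^{1,\infty}}\le C\|d(t)\|_{L^\infty}^{1/2}\|f(t)\|_*^{1/2}
\le C_A\min\big\{\|d(0)\|_{L^\infty}^{1/2}e^{C_At},\ e^{-\lambda t/2}\big\}.
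\end{equation}
At $t=0$ this holds by \eqref{size} alone, without \eqref{A}. Choose $T_A$ such
that $C_Ae^{-\lambda t/2}\le\frac12(1+t)^{-4}$ for $t\ge T_A$. Then choose
$\varepsilon_*(A)>0$ such that
$C_A\varepsilon_*(A)^{1/2}e^{C_AT_A}\le\frac12(1+T_A)^{-4}$. If
\begin{equation}\label{star}
\|d(0)\|_{L^\infty}\le\varepsilon_*(A),
\end{equation}
then the right side of \eqref{close} is at most $\frac12(1+t)^{-4}$ for all
$t\ge0$.

\medskip\noindent\emph{Step 2. Choice of the constants.}
Set $\varepsilon_0(D)=\varepsilon_*(D)$. If $D\ge M_0$, then \eqref{star} is
\eqref{neutral}. If $D<M_0$, the function $x\mapsto\|f_0(x,\cdot)\|_{L^\infty_v}$
has Lipschitz constant at most $CM_0$ and integral at most $2\varepsilon_1$. Its
maximum is therefore at most $C(\varepsilon_1+M_0^{3/4}\varepsilon_1^{1/4})$.
After decreasing $\varepsilon_1$ in terms of $M_0$ only, this is at most
$\varepsilon_*(M_0)$. So \eqref{star} holds in both cases.

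\medskip\noindent\emph{Step 3. Continuation.}
The density $\rho_f$ is continuous in $(t,x)$, and bounded in $W^{1,\infty}_x$ on
compact subintervals of $[0,T^*)$. By \eqref{E1}, the function
$t\mapsto\|E(t)\|_{W^{1,\infty}}$ is therefore continuous. It is at most $\frac12$
at $t=0$. By Step 1, whenever \eqref{A} holds on $[0,T]$, it holds there with an
extra factor $\frac12$. Hence \eqref{A} holds for every $T<T^*$.

Proposition \ref{W1} now bounds $\|f(t)\|_*$ on $[0,T^*)$, so $T^*=\infty$ by
Proposition \ref{local}. Estimates \eqref{est1} and \eqref{est3} hold for all
time, and \eqref{est2} follows from \eqref{dest}, \eqref{neutral} and
\eqref{est1}. Uniqueness, continuity, positivity, the conservation laws and
\eqref{ent} are contained in Proposition \ref{local}. This completes the proof of
Theorem \ref{main}. \qed

\end{document}
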